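# Degenerate integro-differential equations in $L_p$ under sharp conditions on the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that degenerate parabolic integro-differential equations of Kolmogorov type are well posed in $H^m_p$ and $W^m_p$ for all $1<p<\infty$ and $m\ge0$. The solutions are strongly continuous in time in the top norm. The jump maps need not be invertible, and the coefficients may be unbounded. For $m\le1$, Lipschitz coefficients suffice. For non-integer $m>1$, we find the necessary and sufficient condition on the modulus of continuity of their top derivatives. The estimate fails at $p=1$.

## 1. Introduction

We study the Cauchy problem

$$\partial_tu=\mathcal A(t)u+f\quad\text{on }[0,T]\times\mathbb R^d,\qquad u(0)=\psi,\tag{1.1}$$

where

$$\mathcal A\varphi=\big(a^{ij}+\tfrac12\sigma^{ir}\sigma^{jr}\big)D_{ij}\varphi+b^iD_i\varphi+\mathcal M\varphi+\mathcal N\varphi+\mathcal R\varphi,$$

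$$\mathcal M\varphi(x)=\int_Z\big[\varphi(x+\eta_{t,z}(x))-\varphi(x)-\eta^i_{t,z}(x)D_i\varphi(x)\big]\mu(dz),$$

$$\mathcal N\varphi(x)=\int_Z\big[\varphi(x+\xi_{t,z}(x))-\varphi(x)\big]\nu(dz).$$

Here $a=a^*\ge0$, $\sigma$ is a $d\times d_1$ matrix, and $\mu,\nu$ are $\sigma$-finite measures. The coefficients are jointly measurable and continuous in $x$. The operator $\mathcal R(t)$ has order zero and includes any term $c(t,x)\varphi$. Repeated coordinate indices are summed.

Let $V^m_p$ be either the Bessel potential space $H^m_p$ or the Sobolev–Slobodeckij space $W^m_p$.

### 1.1. Known results

The best $L_p$ result known to me is that of De León-Contreras, Gyöngy and Wu [1]. They take $\sigma=0$, $p\ge2$, $m\ge1$ and bounded coefficients. They require $\max(\lceil m\rceil,3)$ derivatives of $\eta$ and $\max(\lceil m\rceil,2)$ derivatives of $\xi$, together with

$$|\det(\mathbb I+\vartheta D\eta)|\ge K^{-1},\qquad|\det(\mathbb I+\vartheta D\xi)|\ge K^{-1}\qquad(0\le\vartheta\le1).\tag{1.2}$$

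They obtain a unique solution, which is weakly continuous in $V^m_p$ and strongly continuous in $V^s_p$ for $s<m$.

Gyöngy and Wu [2] extended this to stochastic equations. They keep $p\ge2$, bounded coefficients, at least three derivatives of the jump coefficients, and (1.2). Dareiotis [3] and Leahy–Mikulevičius [4] treat $p=2$ and integer $m$, and [5] treats Hölder spaces. For equations without jumps, see [6, 9].

### 1.2. Main theorem

Let $1<p<\infty$ and $m=k+\theta$, where $k\ge0$ is an integer and $0\le\theta<1$. Put

$$q=2\ \text{ if }V=H,\qquad q=p\ \text{ if }V=W,\qquad\langle x\rangle=1+|x|.$$

A *modulus* is a continuous, concave, nondecreasing function $\omega$ with $\omega(0)=0$ and $\omega=1$ on $[1,\infty)$. In particular $\omega(r)\ge r\wedge1$. A function $g$ *has modulus* $C\omega$ if $|g(x)-g(y)|\le C\omega(|x-y|)$.

Fix $K\ge1$ and nonnegative measurable functions $\bar\eta,\bar\xi$ on $Z$ with

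$$\int\bar\eta^2\,d\mu+\int\bar\xi\,d\nu\le K.$$

Set $\bar\sigma=\bar b=K$. Below, derivatives are weak derivatives in $x$, and the bounds hold for all $t,z$.

**(H1)** We have $|a|\le K\langle x\rangle^2$ and $|D^ja|\le K$ for $2\le j\le\max(k,2)$. For $g\in\{\sigma,b,\eta,\xi\}$,

$$|g|\le\bar g\,\langle x\rangle,\qquad|D^jg|\le\bar g\wedge K\quad\text{for }1\le j\le\max(k,1).$$

**(H2)** This is required only for non-integer $m>1$. For the same $g$, the derivative $D^kg$ has modulus $(\bar g\wedge K)\omega$. If $k\ge2$, then $D^ka$ has modulus $K\omega$. The modulus satisfies

$$\sum_{n\ge0}\big(2^{n\theta}\omega(2^{-n})\big)^q<\infty.\tag{D}$$

**(H3)** The operator

$$Q(t)\varphi(x)=\int_{\{\bar\eta>1/2\}}\varphi(x+\eta_{t,z}(x))\,\mu(dz)+\int_{\{\bar\xi>1/2\}}\varphi(x+\xi_{t,z}(x))\,\nu(dz)$$

satisfies $\|Q(t)\varphi\|_p\le K\|\varphi\|_p$ for Borel $\varphi\ge0$.

**(H4)** The operator $\mathcal R(t)$ is strongly measurable in $t$ and has norm at most $K$ on both $L_p$ and $V^m_p$.

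Section 2 shows that $\mathcal A(t)$ extends continuously from $C_c^\infty$ to a map $W^1_p\to\mathcal S'$. A *generalised solution* is a function $u\in C([0,T];L_p)\cap L_1([0,T];W^1_p)$ such that

$$(u(t),\varphi)=(\psi,\varphi)+\int_0^t\langle\mathcal A(s)u(s)+f(s),\varphi\rangle\,ds\qquad(t\le T,\ \varphi\in C_c^\infty).$$

This is the definition of [1], with $L_1$ instead of $L_p$ in time. To cover $m<1$, we call $u$ a *solution* if it is a limit in $C([0,T];L_p)$ of generalised solutions whose data converge to $(\psi,f)$ in $L_p\times L_1([0,T];L_p)$.

**Theorem 1.** *Let $1<p<\infty$ and $m\ge0$, and assume (H1)–(H4). For every $\psi\in V^m_p$ and $f\in L_1([0,T];V^m_p)$, problem (1.1) has exactly one solution. It belongs to $C([0,T];V^m_p)$ and satisfies*

$$\sup_{t\le T}\|u(t)\|_{V^m_p}\le N\Big(\|\psi\|_{V^m_p}+\int_0^T\|f(t)\|_{V^m_p}\,dt\Big),\tag{1.3}$$

*where $N=N(d,d_1,p,m,K,T,\omega)$. If $m\ge1$, it is the unique generalised solution.*

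Theorem 1 contains the main theorem of [1]. Indeed, after enlarging $K,\bar\eta,\bar\xi$ by a constant factor, the assumptions there imply ours for every order $s\in[0,m]$, with $\omega(r)=r\wedge1$. Condition (H3) holds because their jump maps are diffeomorphisms with Jacobian bounded below. Condition (H4) follows by interpolation. The improvements are as follows.

| | [1] | Theorem 1 |
|---|---|---|
| Range | $p\ge2$, $m\ge1$ | $1<p<\infty$, $m\ge0$ |
| $\eta,\xi$ for $m=1$ | $C^3$, $C^2$ | Lipschitz |
| Non-integer $m>1$ | at least $\lceil m\rceil$ derivatives | $\lfloor m\rfloor$ derivatives and (D) |
| Jump maps | condition (1.2) | may be non-invertible |
| Growth | bounded | linear (quadratic for $a$) |
| Continuity in $V^m_p$ | weak | strong |

For example, take $d=1$, $\nu(dz)=dz$ on $(0,1)$, and $\xi=z+2\sin x$. No jump map is injective, but (H3) holds because $Q\varphi(x)\le\int_{x-2}^{x+3}\varphi$. Another example is $\mathcal N\varphi(x)=\int_0^1[\varphi(zx)-\varphi(x)]\,dz$, which is covered for $p>d$.

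### 1.3. Sharpness

**Theorem 2.**

**(a)** *Condition (D) is necessary. Let $d\ge2$, let $m>1$ be a non-integer, and let $\omega$ be any modulus violating (D). There is an equation satisfying all the other hypotheses, with $\psi\in C_c^\infty$ and $f=0$, for which $u(T)\notin V^m_p$. Its only nonzero coefficient can be any one of $b,\sigma,\eta,\xi$. For integer $m\ge2$, the same loss occurs with a coefficient in $\bigcap_{r<m}C_b^r$.*

**(b)** *For $r<1$, there is no $L_p$ estimate for $\partial_tu=bDu$ whose constant depends on $b$ only through a bound for $\|b\|_{C^r_b}$.*

**(c)** *Let $\mathcal A=\mathcal N$ be independent of time, with $\nu$ finite. If $\|e^{T\mathcal N}\psi\|_p\le N\|\psi\|_p$ for bounded Borel $\psi$, then (H3) holds for some $K$.*

**(d)** *Estimate (1.3) is false for $p=1$, $m=0$. It fails both for pure diffusions and for pure jump equations with $Q=0$.*

Thus a modulus behaving like $r^\theta|\log r|^{-\gamma}$ near zero is admissible exactly when $\gamma q>1$. The necessity in (a) concerns the class of all coefficients with a given modulus, not each individual equation. The stochastic equations of [2] are not treated here.

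### 1.4. Method and credit

The proofs in [1, 3] reduce the energy estimate to an $L_1$ estimate for the jump operator. Theorem 2(d) rules out this route for Lipschitz coefficients. We use instead Young's inequality weighted by the Jacobian of the jump (Lemma 6). This is an analytic relative of Zhang's negative moment bounds for Jacobians of jump flows [7]. It applies to systems, with constants independent of their size, which is what yields the sharp condition (D) for $H^m_p$.

Chen and Jakobsen [8] avoided global invertibility by treating large jumps as a bounded perturbation, in their $L_1$ theory of nondegenerate Fokker–Planck operators. We use the same splitting. Our uniqueness proof uses a version of Friedrichs' commutator lemma, and the comparison with mollified problems is in the spirit of Bona and Smith [14].

## 2. Preliminaries

Constants $N$ depend only on the parameters in Theorem 1, unless stated otherwise. Let $p'=p/(p-1)$. Fix a smooth probability density supported in the unit ball, and write $g^{(n)}$ for the corresponding mollification in $x$ at scale $2^{-n}$. Put $\omega_n=\omega(2^{-n})$. If $g$ has modulus $C\omega$, then

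$$|g-g^{(n)}|+2^{-n}|Dg^{(n)}|\le NC\omega_n.\tag{2.1}$$

When $0<m<1$ we set $\omega(r)=r\wedge1$. Thus (D) holds whenever $\theta>0$.

### 2.1. A matrix lemma

Part (i) below is the classical result of Freidlin and Phillips–Sarason; see [10, §5.2]. Part (ii) replaces Oleinik's inequality [9] for systems whose unknowns are not gradients.

**Lemma 3.** *Let $a=a^*\ge0$ and $|D^2a|\le K$ on $\mathbb R^d$.*

*(i) The matrix $a^{1/2}$ is Lipschitz, with constant $N(d,K)$.*

*(ii) Suppose also that $a$ is smooth and positive definite. Let $S_l$ be the symmetric solution of $aS_l+S_la=2D_la$, and put $\beta_l=aS_l$. Then*

$$\beta_l+\beta_l^*=2D_la,\qquad|a^{-1/2}\beta_l|+|D\beta_l|\le N(d,K).$$

*Proof.* By mollifying and adding $\varepsilon\mathbb I$, we may assume in (i) too that $a$ is smooth and positive definite. Fix a point and write matrices in an orthonormal eigenbasis of $a$ at that point, with eigenvalues $\lambda_i$. There is no summation convention in this proof. A dot denotes any first partial derivative.

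A nonnegative function $h$ on $\mathbb R$ satisfies $|h'|^2\le2h\sup|h''|$. Apply this to $a\zeta\cdot\zeta$ with $\zeta=e_i\pm e_j$ and polarise. This gives

$$|\dot a_{ij}|\le N(\lambda_i+\lambda_j)^{1/2}.$$

The derivative of $a^{1/2}$ has entries $\dot a_{ij}/(\sqrt{\lambda_i}+\sqrt{\lambda_j})$, which proves (i).

Write $S=S_l$ and $\beta=\beta_l$. Then $|S_{ij}|\le N(\lambda_i+\lambda_j)^{-1/2}$, so $a^{-1/2}\beta=a^{1/2}S$ is bounded. Differentiating the equation for $S$, and using $\dot\beta=\dot aS+a\dot S$, gives

$$\dot\beta_{ij}=\frac{\lambda_j(\dot aS)_{ij}-\lambda_i(\dot aS)_{ji}+2\lambda_i(D_l\dot a)_{ij}}{\lambda_i+\lambda_j}.$$

This is bounded, because

$$|(\dot aS)_{ij}|\le N\sum_h\Big(\frac{\lambda_i+\lambda_h}{\lambda_h+\lambda_j}\Big)^{1/2}\le N\Big(\frac{\lambda_i+\lambda_j}{\lambda_j}\Big)^{1/2}.\qquad\square$$

Under (H1), it follows that

$$A:=a+\tfrac12\sigma\sigma^*=\tfrac12\Sigma\Sigma^*,\qquad\Sigma=(\sigma,(2a)^{1/2}),$$

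where $|D\Sigma|\le N$ and $|\Sigma|+|Da|+|DA|\le N\langle x\rangle$.

### 2.2. Small and large jumps

Suppose $|D\eta|\le\frac12$ and $0\le\vartheta\le1$. Then $\tau_\vartheta(x)=x+\vartheta\eta(x)$ is a bi-Lipschitz bijection, and $2^{-d}\le\det D\tau_\vartheta\le2^d$. Hence

$$\|g\circ\tau_\vartheta\|_p\le2^{d/p}\|g\|_p.\tag{2.2}$$

Let $\delta=1/14$, and define $Q_\delta$ like $Q$, with $\delta$ in place of $\frac12$. The sets $\{\bar\eta>\delta\}$ and $\{\bar\xi>\delta\}$ have mass at most $N$. By (H3) and (2.2), $Q_\delta$ is bounded on $L_p$. Put

$$\mathcal R_0=\mathcal R+Q_\delta-\mu(\bar\eta>\delta)-\nu(\bar\xi>\delta),\qquad\mathcal A_0=\mathcal A-\mathcal R_0.$$

To describe $\mathcal A_0$, replace $b$ by

$$b+\int_{\{\bar\xi\le\delta\}}\xi\,d\nu-\int_{\{\bar\eta>\delta\}}\eta\,d\mu.$$

Merge the jumps indexed by $\{0<\bar\eta\le\delta\}$ and $\{0<\bar\xi\le\delta\}$ into one family, indexed by the disjoint union, and call it $(\eta,\bar\eta,\mu)$ again. Then

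$$\mathcal A_0v=A^{ij}D_{ij}v+b^iD_iv+\int J_zv\,\mu(dz),\tag{2.3}$$

where $I_zv=v\circ\tau_1-v$ and $J_zv=I_zv-\eta^iD_iv$.

Call an operator of the form (2.3) *reduced* if it satisfies (H1) and (H2), with $0<\bar\eta\le K$ and $|D\eta|\le\frac12$. Our $\mathcal A_0$ is reduced, after enlarging $K$.

For any reduced operator, Taylor's formula and (2.2) give

$$\|\langle x\rangle^{-1}(v\circ\tau_\vartheta-v)\|_p\le N\bar\eta\|Dv\|_p,\qquad\|\langle x\rangle^{-2}J_zv\|_p\le N\bar\eta^2\|D^2v\|_p.\tag{2.4}$$

As in [1],

$$J_zv=\int_0^1\big[\eta^iD_i(v\circ\tau_\vartheta-v)-\vartheta\eta^i(D_i\eta^l)(D_lv)\circ\tau_\vartheta\big]\,d\vartheta.$$

Integrating the first term by parts, we get

$$|(J_zv,\varphi)|\le N\bar\eta^2\|Dv\|_p\,[\varphi],\qquad[\varphi]:=\big\|\langle x\rangle^2(|\varphi|+|D\varphi|)\big\|_{p'}.\tag{2.5}$$

Therefore $\mathcal A_0$ extends to $W^1_p$ by

$$\langle\mathcal A_0v,\varphi\rangle=-(D_jv,D_i(A^{ij}\varphi))+(b^iD_iv,\varphi)+\int(J_zv,\varphi)\,\mu(dz),\tag{2.6}$$

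and $|\langle\mathcal A_0v,\varphi\rangle|\le N\|Dv\|_p[\varphi]$. In particular, Schwartz test functions are allowed in the definition of a generalised solution.

Differentiation gives $D_l\mathcal A_0v=\mathcal A_0D_lv+\mathcal C_lv$, where

$$\mathcal C_lv=(D_la^{ij})D_{ij}v+(D_l\sigma^{jr})\sigma^{ir}D_{ij}v+(D_lb^j)D_jv+\int(D_l\eta^j)I_zD_jv\,\mu(dz).\tag{2.7}$$

Let $\mathbb X$ be the space with norm $\|\langle x\rangle^{-2}g\|_p$. By (2.4), both $\mathcal A_0$ and $\mathcal C_l$ are bounded from $W^2_p$ to $\mathbb X$. By density, the commutator identity holds in $\mathcal S'$ for all $v\in W^2_p$.

### 2.3. Fractional norms

Write $\mathbf Du=(D^\alpha u)_{|\alpha|\le k}$. We use the following standard facts [12]. First, $\|u\|_{V^m_p}\asymp\|\mathbf Du\|_{V^\theta_p}$. Second, for $0<\theta<1$, the Littlewood–Paley blocks $\Delta_n$ satisfy

$$\|v\|_{V^\theta_p}\asymp\|(2^{n\theta}\Delta_nv)_{n\ge0}\|_{L_p(\ell_q)}.$$

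Third, the Hardy–Littlewood maximal operator $\mathsf M$ is bounded on $L_p(\ell_q)$.

**Lemma 4.** *Let $0<\theta<1$. For $v\in L_p$ and $v_n\in W^1_p$, put*

$$E(v,(v_n))=\|v\|_p+\big\|\big(2^{n\theta}(|v-v_n|+2^{-n}|Dv_n|)\big)_{n\ge0}\big\|_{L_p(\ell_q)}.$$

*Then $\|v\|_{V^\theta_p}\le NE(v,(v_n))$ and $E(v,(v^{(n)}))\le N\|v\|_{V^\theta_p}$.*

*Proof.* For $n\ge1$, the kernel of $\Delta_n$ is $2^{-n}$ times the divergence of an $L_1$-normalised dilate of a Schwartz vector field. Hence

$$|\Delta_nv|\le N\mathsf M(|v-v_n|+2^{-n}|Dv_n|),$$

which gives the first bound.

For the second, put $w=\Delta_lv$. Then

$$|w-w^{(n)}|+2^{-n}|Dw^{(n)}|\le N\min(1,2^{l-n})\,\mathsf Mw.$$

This is immediate for $l\ge n$. For $l<n$, write $w$ as its own convolution with a Schwartz kernel of scale $2^{-l}$, and apply the difference or derivative to that kernel. Now sum over $l$ and use Young's inequality in $\ell_q$, noting that

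$$\sum_{j\in\mathbb Z}2^{j\theta}\min(1,2^{-j})<\infty.\tag{2.8}$$

The maximal inequality finishes the proof. $\square$

**Lemma 5.** *The operator $\mathcal R_0(t)$ has norm at most $N$ on $L_p$ and on $V^m_p$.*

*Proof.* It remains to bound $Q_\delta$ on $V^m_p$. Write $Q_\delta\varphi(x)=\int\varphi(x+\zeta_z(x))\,\pi(dz)$, where $\pi$ is finite. For $\varphi\in C_c^\infty$ and $U=\mathbf D\varphi$, the chain rule gives

$$w:=\mathbf DQ_\delta\varphi=\int H_z(x)\,U(x+\zeta_z(x))\,\pi(dz).$$

The entries of $H_z$ are polynomials in the derivatives of $\zeta_z$ of orders $1,\dots,k$. Thus $|H_z|\le N$ and $|w|\le NQ_\delta|U|$. This settles the case $\theta=0$.

If $\theta>0$, then $H_z$ has modulus $N\omega$. Put $w_n=\int H_z^{(n)}U^{(n)}(x+\zeta_z)\,\pi(dz)$. By (2.1),

$$|w-w_n|+2^{-n}|Dw_n|\le NQ_\delta\big(\omega_n|U|+|U-U^{(n)}|+2^{-n}|DU^{(n)}|\big).$$

Minkowski's inequality gives $|(Q_\delta g_n)_n|_{\ell_q}\le Q_\delta|(g_n)_n|_{\ell_q}$ pointwise. Lemma 4 and (D) now yield $\|w\|_{V^\theta_p}\le N\|U\|_{V^\theta_p}$. $\square$

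## 3. The energy inequality and uniqueness

For $\mathbb R^M$-valued $v$, put $v^\sharp=|v|^{p-2}v$, with $v^\sharp=0$ where $v=0$. Scalar operators act componentwise. Matrices acting on $v$ are measured in the operator norm. **No constant in this section depends on $M$.**

**Lemma 6.** *Let $\eta:\mathbb R^d\to\mathbb R^d$ be Lipschitz with $|D\eta|\le\frac12$. Let $\Gamma$ be a measurable $M\times M$ matrix function with $|\Gamma|\le L$. For $v\in C_c^\infty(\mathbb R^d;\mathbb R^M)$,*

$$\int v^\sharp\cdot\big[(\mathbb I+\Gamma)(v\circ\tau_1-v)-\eta^iD_iv\big]\,dx\le N(d,p,L)\int(|D\eta|^2+|\Gamma|^2)|v|^p\,dx.$$

*Proof.* Put $\mathsf j=\det(\mathbb I+D\eta)$, and put $e=v/|v|$ where $v\ne0$. Young's inequality with weight $\mathsf j$ gives

$$\begin{aligned}p\,v^\sharp\cdot(\mathbb I+\Gamma)(v\circ\tau_1)&\le p\,|v|^{p-1}|e+\Gamma^*e|\,|v\circ\tau_1|\\&\le\mathsf j\,|v\circ\tau_1|^p+(p-1)\,\mathsf j^{-1/(p-1)}|e+\Gamma^*e|^{p'}|v|^p.\end{aligned}$$

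A change of variables and an integration by parts give

$$\int\mathsf j\,|v\circ\tau_1|^p=\int|v|^p,\qquad-p\int v^\sharp\cdot\eta^iD_iv=\int|v|^p\operatorname{div}\eta.$$

So $p$ times the left side of the lemma is at most $\int\Phi|v|^p$, where

$$\Phi=1+(p-1)\,\mathsf j^{-1/(p-1)}|e+\Gamma^*e|^{p'}-p-p\,e\cdot\Gamma e+\operatorname{div}\eta.$$

Since $\mathsf j\ge2^{-d}$ and $|e+\Gamma^*e|^2=1+2e\cdot\Gamma e+|\Gamma^*e|^2$, we have

$$\mathsf j^{-1/(p-1)}=1-\frac{\operatorname{div}\eta}{p-1}+O(|D\eta|^2),\qquad|e+\Gamma^*e|^{p'}=1+p'\,e\cdot\Gamma e+O(|\Gamma|^2).$$

The constants depend only on $d,p,L$. As $(p-1)p'=p$, all terms of order zero and one in $\Phi$ cancel. $\square$

**Proposition 7.** *Let $\mathcal A_0$ be reduced, and let*

$$\mathcal Bv=\Gamma^r\Sigma^{ir}D_iv+\int\Gamma_zI_zv\,\mu(dz)+Cv,$$

*with measurable matrices satisfying $|\Gamma^r|,|C|\le L$ and $|\Gamma_z|\le L\bar\eta(z)$. Then, for $v\in C_c^\infty$,*

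$$\int v^\sharp\cdot(\mathcal A_0+\mathcal B)v\,dx\le N_L\|v\|_p^p.\tag{3.1}$$

*Moreover, let $\rho=(1+\varepsilon_1|x|^2)/(1+\varepsilon_2|x|^2)$, where $0\le\varepsilon_1\le1$ and $0<\varepsilon_2\le1$. Uniformly in $\varepsilon_1,\varepsilon_2$,*

$$\int(\rho v)^\sharp\cdot\rho\,\mathcal A_0v\,dx\le N\|\rho v\|_p^p.\tag{3.2}$$

*Proof.* For the jump terms, apply Lemma 6 to $(\eta_{t,z},\Gamma_z)$ and integrate in $z$.

For the diffusion terms, fix $r$ and apply Lemma 6 to $(\varepsilon\Sigma^{\cdot r},\varepsilon\Gamma^r)$. Divide by $\varepsilon^2$ and let $\varepsilon\to0$. The expression in square brackets, divided by $\varepsilon^2$, converges uniformly on $\operatorname{supp}v$ to

$$\tfrac12\Sigma^{ir}\Sigma^{jr}D_{ij}v+\Gamma^r\Sigma^{ir}D_iv.$$

Sum over $r$. The drift contributes $-p^{-1}\int|v|^p\operatorname{div}b$, and $C$ contributes at most $L\|v\|_p^p$. This proves (3.1).

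For (3.2), put $h=1/\rho$ and $w=\rho v$. The product rule gives $\rho\mathcal A_0(hw)=(\mathcal A_0+\mathcal B)w$, with

$$\Gamma^r=\rho\,\Sigma^{jr}D_jh,\qquad\Gamma_z=\rho\,I_zh,\qquad C=\rho\,\mathcal A_0h.$$

Uniformly in $\varepsilon_1,\varepsilon_2$, we have $|D^jh|\le Nh\langle x\rangle^{-j}$ for $j=1,2$. Also $|\eta(x)|\le K+|x|/2$, so $\langle\tau_\vartheta(x)\rangle\asymp\langle x\rangle$ and $h\circ\tau_\vartheta\asymp h$. Taylor's formula gives $|I_zh|\le N\bar\eta h$ and $|J_zh|\le N\bar\eta^2h$. Thus (3.1) applies with $L=N$. $\square$

By density, (3.2) holds for $v\in W^2_p$ whenever $\rho\mathcal A_0:W^2_p\to L_p$ is bounded. This is always the case if $\varepsilon_1=0$.

**Proposition 8.** *Let $\mathcal A_0$ be reduced, and let $u$ be a generalised solution of $\partial_tu=\mathcal A_0u+g$ on $[s,T]$, where $g\in L_1([s,T];L_p)$. Then*

$$\|u(t)\|_p\le N\Big(\|u(s)\|_p+\int_s^t\|g(r)\|_p\,dr\Big).$$

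*Proof.* Let $R_\varepsilon=(1-\varepsilon\Delta)^{-1}$, $0<\varepsilon\le1$. The kernel of $R_1$ and its gradient are integrable against $\langle x\rangle^2$. By scaling and Young's inequality, $R_\varepsilon$ and $\sqrt\varepsilon DR_\varepsilon$ are uniformly bounded on $\mathbb X$.

Let $v\in W^1_p$ and $w=R_\varepsilon v\in W^3_p$. Applying the commutator identity twice gives

$$\Delta\mathcal A_0w=\mathcal A_0\Delta w+\mathcal C_lD_lw+D_l\mathcal C_lw.$$

Consequently

$$R_\varepsilon\mathcal A_0v-\mathcal A_0R_\varepsilon v=\varepsilon R_\varepsilon\mathcal C_lD_lw+\varepsilon D_lR_\varepsilon\mathcal C_lw.$$

The $\mathbb X$-norm of the right side is at most

$$N\big(\varepsilon\|R_\varepsilon v\|_{W^3_p}+\sqrt\varepsilon\,\|R_\varepsilon v\|_{W^2_p}\big).$$

By Mikhlin's theorem, this is at most $N\|v\|_{W^1_p}$. It tends to zero as $\varepsilon\to0$ for $v\in C_c^\infty$, and hence for every $v\in W^1_p$.

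Thus $u_\varepsilon=R_\varepsilon u$ is absolutely continuous in $\mathbb X$ and satisfies

$$\partial_tu_\varepsilon=\mathcal A_0u_\varepsilon+R_\varepsilon g+e_\varepsilon,$$

where $e_\varepsilon\to0$ in $L_1([s,T];\mathbb X)$ by dominated convergence. Take $\rho=(1+\varepsilon_2|x|^2)^{-1}$ and differentiate $\|\rho u_\varepsilon\|_p^p$. By (3.2) and Gronwall's lemma,

$$\|\rho u_\varepsilon(t)\|_p\le N\Big(\|\rho u_\varepsilon(s)\|_p+\int_s^t\|\rho(R_\varepsilon g+e_\varepsilon)\|_p\,dr\Big).$$

Let $\varepsilon\to0$, and then $\varepsilon_2\to0$. $\square$

Apply Proposition 8 with $g=\mathcal R_0u+f$. Gronwall's lemma gives (1.3) with $m=0$ for every generalised solution of (1.1). The estimate passes to limits, so **solutions of (1.1) are unique**.

## 4. Estimates for regular operators

Call a reduced operator *regular* if $\mu$ is finite, $a$ is uniformly positive definite, and all coefficients are smooth in $x$, with derivatives of each order $\ge0$ bounded uniformly in $t,z$. In this section $\mathcal A_0$ is regular. The constants do not depend on these additional bounds.

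Let $\beta_l$ be as in Lemma 3. For a family $G=(G^r,G^{lj},G_z,G^0)$ of matrix functions of $(t,x)$, possibly rectangular, put

$$\mathcal B[G]v=G^r\sigma^{ir}D_iv+G^{lj}\beta_l^{ij}D_iv+\int G_zI_zv\,\mu(dz)+G^0v.$$

Let $\|G\|$ be the supremum of the norms of $G^r$, $G^{lj}$, $G^0$ and $G_z/\bar\eta(z)$. We call $G$ *$L$-admissible* if $\|G\|\le L$ and, when $\theta>0$, these same functions have modulus $L\omega$. All families below have bounded $x$-derivatives of every order.

Consider the system

$$\partial_tv=\mathcal A_0v+\mathcal B[G]v,\qquad v(s)\in\bigcap_jW^j_p.\tag{4.1}$$

We recall a standard result [11]. Suppose $A$ is bounded, uniformly elliptic, measurable in $t$ and uniformly continuous in $x$. Then for $g\in L_p((s,T)\times\mathbb R^d)$, the problem $\partial_tw=A^{ij}D_{ij}w+g$, $w(s)=0$, has a unique solution in $W^{1,2}_p$, with norm bounded by a multiple of $\|g\|_{L_p}$.

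For our smooth coefficients, difference quotients give the corresponding result at every order of spatial regularity. The remaining terms in (4.1) map $W^{j+1}_p$ boundedly into $W^j_p$, so they can be added by contraction on short time intervals. Thus (4.1) has a unique solution in $\bigcap_jC([s,T];W^j_p)$.

Since $a^{-1/2}\beta_l$ is bounded, $\mathcal B[G]$ has the form in Proposition 7. Inequality (3.1) extends here to $W^2_p$. Hence

$$\|v(t)\|_p\le e^{N_L(t-s)}\|v(s)\|_p\qquad\text{if }\|G\|\le L,\tag{4.2}$$

with $N_L$ independent of the size of the system.

This class of systems is closed under differentiation:

$$D(\mathcal A_0+\mathcal B[G])v=(\mathcal A_0+\mathcal B[G'])Dv+\mathcal B[DG]v,\qquad\|G'\|\le N(1+\|G\|).\tag{4.3}$$

To see this, use (2.7) and the identities

$$(D_la^{ij})D_{ij}v=\beta_l^{ij}D_i(D_jv),$$

$$D_lI_zv=I_zD_lv+(D_l\eta^i)(I_zD_iv+D_iv).\tag{4.4}$$

Derivatives falling on $\sigma$ or $\beta_l$ in $\mathcal B[G]$ give bounded multiples of $Dv$, by (H1) and Lemma 3. The last term in (4.4) gives the coefficient $\int G_zD_l\eta^i\,\mu(dz)$, which is bounded by $\|G\|\int\bar\eta^2d\mu$.

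**Proposition 9.** *If $G$ is $L$-admissible, the solution of (4.1) satisfies*

$$\|v(t)\|_{V^\theta_p}\le N_0\,e^{N_L(t-s)}\|v(s)\|_{V^\theta_p},$$

*where $N_0$ is independent of $L$. Here the constants may depend on the size of the system.*

*Proof.* For $\theta=0$ this is (4.2). Let $\theta>0$, and let $v_n$ solve (4.1) with $G^{(n)}$ in place of $G$ and initial value $v(s)^{(n)}$. The operator $\mathcal A_0$ and the functions $\sigma,\beta_l,\eta$ are left unchanged.

Put $w_n=v-v_n$ and $y_n=2^{-n}Dv_n$. By subtraction and (4.3),

$$\begin{aligned}\partial_tw_n&=(\mathcal A_0+\mathcal B[G^{(n)}])w_n+\mathcal B[G-G^{(n)}]v,\\\partial_ty_n&=(\mathcal A_0+\mathcal B[(G^{(n)})'])y_n+\mathcal B[2^{-n}DG^{(n)}](v-w_n).\end{aligned}$$

By (2.1), $\|G-G^{(n)}\|+2^{-n}\|DG^{(n)}\|\le NL\omega_n$. Since $\omega_n\le1$, the vector

$$Y_n=2^{n\theta}(\omega_nv,\ w_n,\ y_n)$$

solves a system (4.1) whose coefficient family has norm at most $N(1+L)$, uniformly in $n$. We claim that

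$$\|(Y_n(t))_n\|_{L_p(\ell_q)}\le e^{N_L(t-s)}\|(Y_n(s))_n\|_{L_p(\ell_q)}.$$

For $q=p$, apply (4.2) to each $Y_n$ and sum the $p$-th powers. For $q=2$, apply (4.2) to the block-diagonal system for $(Y_0,\dots,Y_n)$ and let $n\to\infty$. This is allowed because the operator norm of a block-diagonal matrix is the largest norm of a block, and the constant in (4.2) is independent of the size.

By Lemma 4 and $\omega_0=1$, the left side controls $\|v(t)\|_{V^\theta_p}$. By Lemma 4 and (D), the norm on the right is at most $N\|v(s)\|_{V^\theta_p}$. Neither comparison involves $L$. $\square$

Let $P_{t,s}$ be the solution operator of $\partial_tu=\mathcal A_0u$. The second estimate below will give strong continuity in time.

**Proposition 10.** *For every $\Lambda\ge1$,*

$$\|P_{t,s}\psi\|_{V^m_p}\le N\|\psi\|_{V^m_p},\tag{4.5}$$

$$\|\mathbf DP_{t,s}\psi-P_{t,s}\mathbf D\psi\|_{V^\theta_p}\le N\Lambda^{-1}e^{N_\Lambda(t-s)}\|\psi\|_{V^m_p},\tag{4.6}$$

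*where $N$ is independent of $\Lambda$.*

*Proof.* By density, take $\psi\in C_c^\infty$, and put $u=P_{t,s}\psi$. We show that $v=\mathbf Du$ solves (4.1) with an $N$-admissible $G$. Apply $D^\alpha$, $|\alpha|\le k$, to the equation. Besides $\mathcal A_0D^\alpha u$, the following terms appear.

*Terms from $a$.* One derivative on $a$ gives $\alpha_l\beta_l^{ij}D_i(D_jD^{\alpha-e_l}u)$, so the entries of $G^{lj}$ are constants. Two or more derivatives on $a$ give components of $v$ multiplied by $D^\gamma a$, where $2\le|\gamma|\le k$.

*Terms from $\sigma$ and $b$.* If exactly one factor $\sigma$ is differentiated, we get a multiple of $(D^\gamma\sigma^{jr})\sigma^{ir}D_i(D_jD^{\alpha-\gamma}u)$. This contributes to $G^r$. If both factors are differentiated, or if $b$ is differentiated, the term contributes to $G^0$.

*Jump terms.* Induction using (2.7) and (4.4) gives

$$D^\alpha J_zu=J_zD^\alpha u+\sum_{1\le|\gamma|\le|\alpha|}\big(\mathsf p_{\alpha\gamma}I_zD^\gamma u+\tilde{\mathsf p}_{\alpha\gamma}D^\gamma u\big).$$

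Here $\mathsf p_{\alpha\gamma}$ and $\tilde{\mathsf p}_{\alpha\gamma}$ are polynomials in the derivatives of $\eta$ of orders $1,\dots,|\alpha|$. Their monomials have degree at least one and at least two, respectively. They are therefore bounded by $N\bar\eta$ and $N\bar\eta^2$. The former contribute to $G_z$, and the $\mu$-integrals of the latter to $G^0$.

Thus $\|G\|\le N$. If $\theta>0$, the derivatives of order $k$ that occur in $G$ have the required modulus by (H2). Those of lower order are bounded and Lipschitz. Hence $G$ is $N$-admissible, and Proposition 9 gives (4.5).

Finally, $w=\Lambda(v-P_{t,s}\mathbf D\psi)$ satisfies

$$\partial_tw=\mathcal A_0w+\mathcal B[\Lambda G]v,\qquad w(s)=0.$$

The system for $(v,w)$ is $N\Lambda$-admissible. Proposition 9 gives (4.6). $\square$

The hypotheses (H1) and (H2) for $m$ include those for every order in $[0,1]$. So (4.5) also holds in $L_p$, $V^\theta_p$ and $W^1_p$.

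## 5. Proof of Theorem 1

**Step 1: approximation.** Let $\mathcal A_0$ be the operator from Section 2.2, for which $\bar\eta\le1/14$. Choose a smooth $\chi$ with $0\le\chi\le1$ and $|D\chi|\le2$, equal to one for $|x|\le1$ and zero for $|x|\ge2$. Put $\chi_n(x)=\chi(x/n)$. Define $\mathcal A_n$ by

$$a_n=(\chi_na)^{(n)}+n^{-1}\mathbb I,\qquad g_n=(\chi_ng)^{(n)}\quad(g=\sigma,b,\eta),\qquad\mu_n=\mu|_{\{\bar\eta>1/n\}}.$$

We have $|D^j\chi_n|\le N\langle x\rangle^{-j}$. By Leibniz's rule, (H1) and (H2) hold uniformly in $n$, with $K$ and $\bar\eta$ multiplied by a constant. For (H2), note that every term containing a derivative of $\chi_n$ is bounded and Lipschitz. Moreover $|D\eta_n|\le7\bar\eta\le\frac12$.

Thus $\mathcal A_n$ is regular, and its solution operators $P^n_{t,s}$ satisfy Proposition 10 uniformly in $n$.

**Step 2: convergence.** Fix $s$ and $\psi\in C_c^\infty$, and put $u_n(t)=P^n_{t,s}\psi$. By (4.5), and by (3.2) with $\varepsilon_1=1$ and $\varepsilon_2\to0$,

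$$\sup_{n,t}\big(\|u_n(t)\|_{W^1_p}+\|\langle x\rangle^2u_n(t)\|_p\big)<\infty.$$

So all the $u_n(t)$ lie in one compact subset of $L_p$. By (2.6), the functions $t\mapsto(u_n(t),\varphi)$ are equi-Lipschitz for each $\varphi\in C_c^\infty$. By Arzelà–Ascoli, a subsequence converges in $C([s,T];L_p)$ to some $u$. For each $t$, the convergence is also weak in $W^1_p$.

We pass to the limit in (2.6). The local terms converge because $A_n$, $DA_n$ and $b_n$ converge locally in $L_{p'}$. For fixed $t,z$,

$$u_n(t,x+\eta_n(x))\to u(t,x+\eta(x))\quad\text{locally in }L_p.$$

This follows from (2.2), after approximating $u(t)$ by a continuous compactly supported function. Hence the jump integrands in (2.6) converge, and (2.5) permits dominated convergence in $z$ and $t$. Thus $u$ is a generalised solution of $\partial_tu=\mathcal A_0u$.

By Proposition 8, the whole sequence converges. By density, $P^n_{\cdot,s}\psi$ converges in $C([s,T];L_p)$ for every $\psi\in L_p$. Call the limit $P_{\cdot,s}\psi$.

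Estimates (4.5) and (4.6) pass to $P$ by weak lower semicontinuity, as do the bounds in $L_p$, $V^\theta_p$ and $W^1_p$. By density, $P_{\cdot,s}\psi$ is a generalised solution whenever $\psi\in W^1_p$. Uniqueness then gives $P_{t,s}=P_{t,r}P_{r,s}$ for $s\le r\le t$.

For fixed $n$ and $\psi\in C_c^\infty$, we have $\|P^n_{r,s}\psi-\psi\|_p\le C_{n,\psi}(r-s)$. So $s\mapsto P^n_{t,s}\psi$ is continuous in $L_p$. By passage to the limit, density and Pettis' theorem, $s\mapsto P_{t,s}\psi$ is measurable in $V^m_p$ for every $\psi\in V^m_p$.

**Step 3: strong continuity.** For $g\in V^\theta_p$, the map $t\mapsto P_{t,r}g$ is continuous in $V^\theta_p$. For $g\in C_c^\infty$ this follows from continuity in $L_p$, boundedness in $W^1_p$, and the inequality

$$\|w\|_{V^\theta_p}\le N\|w\|_p^{1-\theta}\|w\|_{W^1_p}^\theta.$$

The general case follows by density.

Now let $u(t)=P_{t,s}\psi$, where $\psi\in V^m_p$. For $s\le r\le t\le r+1/N_\Lambda$, estimates (4.5) and (4.6) give

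$$\|\mathbf Du(t)-P_{t,r}\mathbf Du(r)\|_{V^\theta_p}\le N\Lambda^{-1}\|\psi\|_{V^m_p}.$$

Every point of $[s,T]$ has a relative neighbourhood of the form $[r,r+1/N_\Lambda]\cap[s,T]$, and $P_{t,r}\mathbf Du(r)$ is continuous there. The oscillation of $\mathbf Du$ at that point is therefore at most $2N\Lambda^{-1}\|\psi\|_{V^m_p}$. Letting $\Lambda\to\infty$ shows that $u\in C([s,T];V^m_p)$.

**Step 4: the full equation.** By Steps 2 and 3 and dominated convergence, the map

$$g\mapsto\int_0^tP_{t,s}g(s)\,ds$$

is bounded from $L_1([0,T];V^m_p)$ to $C([0,T];V^m_p)$. By Lemma 5, Picard iteration solves

$$u(t)=P_{t,0}\psi+\int_0^tP_{t,s}\big(\mathcal R_0(s)u(s)+f(s)\big)\,ds$$

in $C([0,T];V^m_p)$. Gronwall's lemma gives (1.3). If $m\ge1$, then $V^m_p\subset W^1_p$, and Fubini's theorem shows that $u$ is a generalised solution.

If $m<1$, choose $\psi_n\in W^1_p$ and $g_n\in L_1([0,T];W^1_p)$ converging to $\psi$ in $L_p$ and to $\mathcal R_0u+f$ in $L_1([0,T];L_p)$. Then

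$$u_n=P_{t,0}\psi_n+\int_0^tP_{t,s}g_n(s)\,ds$$

converges to $u$ in $C([0,T];L_p)$. It is a generalised solution of (1.1) with data $(\psi_n,g_n-\mathcal R_0u_n)$, and these data converge to $(\psi,f)$. So $u$ is a solution. Uniqueness was proved in Section 3. $\square$

## 6. Proof of Theorem 2

**(a)** Let $\tilde\omega\le\omega$ be the piecewise linear interpolant of $\omega$ at the points $2^{-n}$, extended by one on $[1,\infty)$. Let $s_n$ be its slope on $[2^{-n-1},2^{-n}]$, and put $s_{-1}=0$. By concavity, $c_n=2^{-n}(s_n-s_{n-1})\ge0$. Comparing derivatives gives

$$\tilde\omega(r)=\sum_{n\ge0}c_n\min(1,2^nr),\qquad\sum_nc_n=1.$$

The sequence $(2^{l\theta}\omega_l)$ is thus the convolution of $(2^{n\theta}c_n)$ with the summable sequence in (2.8). Since (D) fails, $(2^{n\theta}c_n)\notin\ell_q$. Put

$$h(y)=\sum_{n\ge0}c_n2^{-nk}\cos(2^ny).$$

Then $h\in C_b^k$, and its $k$-th derivative has modulus $2\omega$.

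By the periodic Littlewood–Paley characterisation [12], a series $\sum d_n\cos(2^ny)$ belongs locally to $V^m_p$ only if $(2^{nm}d_n)\in\ell_q$. For integer $m$ this holds with $q=2$. Hence $h\notin V^m_{p,\mathrm{loc}}$. For integer $m\ge2$, use instead $h=\sum2^{-nm}\cos(2^ny)$. This function lies in every $C_b^r$ with $r<m$, but not in $V^m_{p,\mathrm{loc}}$.

Let the only nonzero coefficient be $\gamma(x_1)e_2$, where $\gamma=y_0+\varepsilon h$ and $y_0,\varepsilon$ are chosen below. In the jump cases, let $Z$ be one point of mass one. The jump map preserves Lebesgue measure, so (H3) holds. The unique generalised solution is

$$u(t,x)=\mathbb E\,\psi\big(x+\gamma(x_1)L_te_2\big).$$

Here $L_t$ equals $t$, $W_t$, $\Pi_t-t$ or $\Pi_t$ in the cases $b,\sigma,\eta,\xi$ respectively, where $W$ is a Wiener process and $\Pi$ is a Poisson process of rate one.

Write $x=(x_1,x')$. Take $\psi=\phi_0(x_1)\phi(x')$ with test functions $\phi\ne0$ and $\phi_0=1$ on $[-10,10]$. The function

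$$F(y)=\mathbb E\int\phi(x'+yL_Te_2)\,\phi(x')\,dx'$$

is smooth. It is nonconstant, since $F(y)<F(0)$ for $y\ne0$. Choose $y_0$ and $\varepsilon>0$ so that $F$ is a diffeomorphism near the range of $\gamma$.

Integration against $\phi(x')$ maps $V^m_p(\mathbb R^d)$ to $V^m_p(\mathbb R)$. This is clear for integer orders and follows in general by interpolation. So if $u(T)\in V^m_p$, then $\phi_0\,F(\gamma)\in V^m_p(\mathbb R)$. By periodicity, $F(\gamma)\in V^m_{p,\mathrm{loc}}$.

Smooth functions act by left composition on $V^m_{p,\mathrm{loc}}\cap L_\infty$ [13, Chapter 5]. Applying $F^{-1}$ gives $h\in V^m_{p,\mathrm{loc}}$, a contradiction.

**(b)** Let $d=1$ and $b(x)=-\Lambda\varepsilon\sin(x/\varepsilon)$. For each $\Lambda$, we have $\|b\|_{C^r_b}\le1$ when $\varepsilon$ is small. The solution is $u(T)=\psi\circ\Phi_T$, where $\Phi$ is the flow of $b$. Since $\Phi_T'(0)=e^{-\Lambda T}$, concentrating $\psi$ at zero shows that the solution operator has $L_p$-norm at least $e^{\Lambda T/p}$.

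**(c)** The operator $\mathcal N+\nu(Z)$ is positive and dominates $Q$. For bounded $\psi\ge0$, the exponential series gives

$$e^{T\mathcal N}\psi\ge Te^{-T\nu(Z)}Q\psi.$$

Monotone convergence then gives (H3).

**(d)** Let $d=T=1$ and $\Lambda\ge1$. Put

$$B=3\Lambda^2+\tfrac52\Lambda,\qquad\varepsilon(t)=e^{B(t-1)},\qquad A(t,x)=\varepsilon^2\big(2-\Lambda^{-1}\cos(\Lambda x/\varepsilon)\big).$$

Then $\sigma=\sqrt{2A}$ satisfies $|\sigma|\le3$ and $|D\sigma|\le1$ for every $\Lambda$.

Let $u$ solve $\partial_tu=Au_{xx}$ with a nonzero test function $\psi\ge0$ supported in $\{|x|\le\varepsilon(0)/\Lambda\}$. The equation is smooth and uniformly parabolic, so $u$ is nonnegative, smooth and rapidly decreasing. Define

$$m_0=\int u\,dx,\qquad m_2=\Lambda^2\varepsilon^{-2}\int x^2u\,dx.$$

We have

$$A_{xx}\ge\Lambda\Big(1-\frac{\Lambda^2x^2}{2\varepsilon^2}\Big),\qquad(x^2A)_{xx}\le6\varepsilon^2+5\Lambda x^2.$$

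Integration by parts gives

$$m_0'\ge\Lambda(m_0-\tfrac12m_2),\qquad m_2'\le6\Lambda^2m_0+(5\Lambda-2B)m_2=6\Lambda^2(m_0-m_2).$$

Thus $(m_0-m_2)'\ge(\Lambda-6\Lambda^2)(m_0-m_2)$. Since $m_0\ge m_2$ initially, this remains true for all $t$. Hence $m_0'\ge\Lambda m_0/2$, and

$$\|u(1)\|_1\ge e^{\Lambda/2}\|\psi\|_1.$$

As $\Lambda$ is arbitrary, (1.3) fails for $p=1$.

For pure jumps, take $Z$ to be one point of mass $h^{-2}$, with $\eta=h\sigma$ and $\bar\eta=3h\le\frac12$. Then $Q=0$, and (H1) holds with $K=9$. As $h\to0$, we have $\mathcal Mu\to Au_{xx}$ in $L_1([0,1];L_2)$. By Theorem 1 with $p=2$, the solutions $u_h$ of these jump equations satisfy $u_h(1)\to u(1)$ in $L_2$. Fatou's lemma gives

$$\liminf_{h\to0}\|u_h(1)\|_1\ge e^{\Lambda/2}\|\psi\|_1.\qquad\square$$

## References

1. M. De León-Contreras, I. Gyöngy, S. Wu, *On solvability of integro-differential equations*, Potential Anal. 55 (2021); arXiv:1809.06840.
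2. I. Gyöngy, S. Wu, *On $L_p$-solvability of stochastic integro-differential equations*, Stoch. PDE Anal. Comput. 9 (2021); arXiv:1907.04876.
3. K. Dareiotis, *A note on degenerate stochastic integro-differential equations*, arXiv:1406.5649.
4. J.-M. Leahy, R. Mikulevičius, *On degenerate linear stochastic evolution equations driven by jump processes*, Stochastic Process. Appl. 125 (2015); arXiv:1406.4541.
5. J.-M. Leahy, R. Mikulevičius, *On classical solutions of linear stochastic integro-differential equations*, arXiv:1404.0345.
6. M. Gerencsér, I. Gyöngy, N. Krylov, *On the solvability of degenerate stochastic partial differential equations in Sobolev spaces*, Stoch. PDE Anal. Comput. 3 (2015); arXiv:1404.4401.
7. X. Zhang, *Degenerate irregular SDEs with jumps and application to integro-differential equations of Fokker–Planck type*, Electron. J. Probab. 18 (2013); arXiv:1008.1884.
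8. L. Chen, E. R. Jakobsen, *$L^1$ semigroup generation for Fokker–Planck operators associated with general Lévy driven SDEs*, arXiv:1801.03914.
9. O. A. Oleinik, E. V. Radkevich, *Second Order Equations with Nonnegative Characteristic Form*, Plenum, 1973.
10. D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
11. N. V. Krylov, *Parabolic and elliptic equations with VMO coefficients*, Comm. Partial Differential Equations 32 (2007).
12. H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
13. T. Runst, W. Sickel, *Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations*, de Gruyter, 1996.
14. J. L. Bona, R. Smith, *The initial-value problem for the Korteweg–de Vries equation*, Philos. Trans. Roy. Soc. London Ser. A 278 (1975).
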